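\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Ex}[Def]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}{\mathbin{\lrcorner}}

\begin{document}
\title{Brauer Groups and the SYZ Conjecture\\ for Calabi--Yau Threefolds of Type K}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the special Lagrangian torus fibrations of a Calabi--Yau threefold of type K, for every complex structure and every Ricci-flat K\"ahler metric, under a mild dimension condition on the singular fibers.
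We then prove that a family of type K is its own mirror in the sense of Strominger--Yau--Zaslow if and only if its Brauer group is non-zero. This holds for six of the eight families.
The dual fibrations have base $\RP^3\#\RP^3$, and the homology of this base accounts for the difference between the Brauer group and the first homology group of the mirror.
These results answer questions of Hashimoto and Kanazawa. On the way we correct the values of the Brauer group recorded for five of the families.
\end{abstract}

\section{Introduction}
This paper is about the Strominger--Yau--Zaslow (SYZ) conjecture \cite{SYZ} for Calabi--Yau threefolds of type K.
By a Calabi--Yau threefold we mean a compact K\"ahler threefold $X$ with $K_X\cong\mathcal{O}_X$ and $b_1(X)=0$.
It is {\it of type K} if $X=(S\times E)/G$ for a K3 surface $S$, an elliptic curve $E$ and a finite group $G$ acting freely.
We always take $G$ minimal and call it the Galois group of $X$. We write $H\subset G$ for the subgroup acting symplectically on $S$.
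These threefolds were classified by Oguiso--Sakurai and Hashimoto--Kanazawa.

\begin{Thm}[\cite{OS,HK1}] \label{classification}
The group $G$ acts faithfully on $S$ and on $E$, and $G=H\rtimes\langle\iota\rangle$, where the involution $\iota$ inverts $H$.
The elements of $G\setminus H$ act freely on $S$. On $E$, the group $H$ acts by translations and $\iota$ acts as $-1$.
The possible groups $H$ are $C_n$ $(1\le n\le6)$, $C_2\times C_2$ and $C_2\times C_4$, and each corresponds to exactly one deformation class.
\end{Thm}

All eight families have $h^{1,1}=h^{2,1}$, and in \cite{HK2} Hashimoto and Kanazawa proposed that each is its own mirror.
They matched the limits of the two Yukawa couplings over $\Q$. Following Gross and Wilson \cite{GW}, they also constructed special Lagrangian fibrations for suitable complex structures.
They asked whether the base can differ from $S^3$ and what part the Brauer group plays in mirror symmetry. The dual fibrations were not determined.
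We answer these questions, which turn out to be closely related.

We first determine the torsion in the homology. For the Enriques Calabi--Yau threefold, where $H$ is trivial, this is known \cite{As}.

\begin{Thm}[Theorem \ref{Brauer}] \label{main1}
Let $X$ be of type K. Then $H_1(X,\Z)\cong\Z_2^{\oplus3}$, and $\Br(X)$ is $\Z_2$ if $H$ is cyclic and $0$ otherwise:
$$
\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
G&C_2&C_2^2&C_2^3&D_6&D_8&D_{10}&D_{12}&C_2\times D_8\\ \hline
H&C_1&C_2&C_2^2&C_3&C_4&C_5&C_6&C_2\times C_4\\ \hline
\Br(X)&\Z_2&\Z_2&0&\Z_2&\Z_2&\Z_2&\Z_2&0\\ \hline
\end{array}
$$
\end{Thm}

When $|H|$ is even, this differs from the result stated in \cite{HK2}. Remark \ref{discrepancy} explains the discrepancy.

Next we find all special Lagrangian fibrations, in the sense of Definition \ref{fibration}.
An elliptic fibration of a hyperK\"ahler rotation of $S$ with fiber class $e$, compatible with $G$, and a rational direction $a$ on $E$ together give a fibration $f_{e,a}$ of $X$.

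\begin{Thm}[Theorem \ref{all fibrations}, Proposition \ref{base}] \label{main2}
Let $X$ be of type K, with any Ricci-flat K\"ahler metric.
Every special Lagrangian fibration of $X$ agrees with some $f_{e,a}$ on its smooth fibers.
The base of $f_{e,a}$ is $S^3$, $\RP^3$ or $\RP^3\#\RP^3$. The last case occurs for every $X$ and every metric.
\end{Thm}

The manifold $\RP^3\#\RP^3$ is the circle bundle over $\RP^2$ whose occurrence was left open in \cite[Section 5.2]{HK2}.
The base $\RP^3$, which is not listed there, occurs as well (Example \ref{three bases}).

Our main result concerns duality. An {\it SYZ dual} of $f\colon X\to B$ is a special Lagrangian fibration $X^\vee\to B$ with a section, whose smooth fibers are dual to those of $f$, and for which the symplectic and complex affine structures of the base are exchanged (Definition \ref{dual}).
Both threefolds are smooth and compact, and both carry their Ricci-flat metrics.

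\begin{Thm} \label{main3}
For a Calabi--Yau threefold $X$ of type K, the following are equivalent.
\begin{enumerate}
\item $\Br(X)\neq0$.
\item For every Ricci-flat K\"ahler metric on $X$, multiplied by a sufficiently large constant, there is a special Lagrangian fibration $X\to B$ with an SYZ dual $X^\vee$ of type K that is deformation equivalent to $X$.
\item Some threefold of type K deformation equivalent to $X$ has a special Lagrangian fibration with a continuous section.
\end{enumerate}
In this case the fibrations constructed in (2) have base $B=\RP^3\#\RP^3$, and duality of the fibers induces an exact sequence
\begin{equation} \label{sequence}
0\longrightarrow\Hom(\Br(X),\Q/\Z)\longrightarrow H_1(X^\vee,\Z)\longrightarrow H_1(B,\Z)\longrightarrow0.
\end{equation}
\end{Thm}

Thus the families with $G=C_2^3$ and $G=C_2\times D_8$ are not self-mirror in this sense. In fact they are not the SYZ dual of anything.
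Batyrev and Kreuzer \cite{BK} found that mirror symmetry of toric hypersurfaces exchanges the Brauer group and the fundamental group, and Gross \cite{Gr} studied torsion by means of SYZ fibrations.
The sequence (\ref{sequence}) is the form this exchange takes when the base is not simply-connected.
It explains the relation $H_1\cong\Br\oplus\,\Z_2^{\oplus2}$ noticed in \cite{HK2}. This relation holds for exactly the six self-mirror families, and the summand $\Z_2^{\oplus2}$ is $H_1(B,\Z)$.

Several of our tools are not new. The use of hyperK\"ahler rotation, and the sign change of the involution under duality, come from the work of Gross and Wilson on Borcea--Voisin threefolds \cite{GW}.
The projective plane appears as a base for Enriques surfaces in \cite{LS,AEGS,Ou}.
Our models in Proposition \ref{odd exists} are a real variant of the base change construction of Enriques involutions (see \cite{HS}), combined with the rotation known as Donaldson's trick \cite{DIK}.
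The new points are the exclusion of fibers which dominate $E$, the realization of the torsion of $H_2(X,\Z)$ inside a fiber, and the construction of the dual by an isogeny of elliptic K3 surfaces.

Our results have two limits. We do not treat fibrations with discriminant of codimension one, as in \cite{Jo}. We also make no claim about Fukaya categories or instanton corrections.

\subsection*{Structure of Paper}
Section 2 fixes notation and constructs the elliptic fibrations of K3 surfaces used throughout.
Section 3 computes the Brauer groups.
Section 4 classifies special Lagrangian fibrations and studies their bases and sections.
Section 5 constructs the dual fibrations and proves Theorem \ref{main3}.

\section{K3 Surfaces and Threefolds of Type K}
We refer to \cite{BHPV,Hu} for standard facts on K3 surfaces and elliptic fibrations.

\subsection{Notation} \label{notation}
Let $X=(S\times E)/G$ be of type K. Let $L\subset\C$ be the lattice of all lifts of the translations in $H$ to the universal covering of $E$.
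There is a surjection $L\to H$, which we write as $\lambda\mapsto t_\lambda$.
The group $\Gamma:=L\rtimes\langle\iota\rangle$ acts freely on $S\times\C$ by
$$
\lambda(p,z)=(t_\lambda p,z+\lambda),\qquad \iota(p,z)=(\iota p,-z),
$$
and $X=(S\times\C)/\Gamma$. In particular $\pi_1(X)=\Gamma\cong\Z^2\rtimes C_2$ for every $G$.
Conversely, an action of $G$ on $S$ as in Theorem \ref{classification} and a surjection from a lattice $L\subset\C$ onto $H$ define a threefold of type K with Galois group $G$.

Let $\chi\colon G\to\{\pm1\}$ be the character with kernel $H$. We put $\Lambda:=H_2(S,\Z)\cong H^2(S,\Z)$ and
$$
N:=\{x\in\Lambda\mid g_*x=\chi(g)x\ \text{ for all }g\in G\}.
$$
This is the lattice $N_G$ of \cite{HK2}.
Fix a Ricci-flat K\"ahler metric on $X$. By uniqueness in the Calabi conjecture, its K\"ahler form lifts to
$$
\kappa_X=\kappa+r\,dx\wedge dy\qquad(z=x+iy,\ r>0),
$$
where $\kappa$ is a $G$-invariant Ricci-flat K\"ahler form on $S$.

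\subsection{HyperK\"ahler Rotation}
Let $\alpha+i\beta$ be a holomorphic $2$-form on $S$ with $\alpha^2=\beta^2=\kappa^2$. It is unique up to a phase, and $G$ acts on it through $\chi$.
The same metric is K\"ahler for a second complex structure, with K\"ahler form $\alpha$ and holomorphic $2$-form $\beta+i\kappa$.
For this structure $H$ is holomorphic and symplectic, and $G\setminus H$ is anti-holomorphic.
Its smooth complex curves are the real surfaces on which $\beta$ and $\kappa$ vanish \cite{HL}.
We will also use the converse.

\begin{Lem} \label{rotate back}
Let $G=H\rtimes\langle\iota\rangle$ act on a K3 surface, with $H$ symplectic and $\iota$ anti-holomorphic.
Let $\beta+i\kappa$ be a non-zero holomorphic $2$-form with $\iota^*\beta=-\beta$ and $\iota^*\kappa=\kappa$.
Let $[\alpha]$ be a K\"ahler class on which $G$ acts through $\chi$, with $[\alpha]^2=[\beta]^2$, and let $\alpha$ be its Ricci-flat representative.
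Then $\alpha+i\beta$ defines a K3 surface with Ricci-flat K\"ahler form $\kappa$. On it $G$ acts holomorphically, and its symplectic subgroup is $H$.
\end{Lem}
\begin{proof}
The Ricci-flat metric is unique, hence $G$-invariant. So $G$ acts on the forms $\alpha$ and $\beta$ through $\chi$ and fixes $\kappa$.
\end{proof}
A suitable $2$-form can always be found by adjusting the phase, and a suitable K\"ahler class by averaging and rescaling.

Let $e\in N$ be primitive and isotropic. It is orthogonal to $\kappa$, and the orthogonal complement of $\kappa,\alpha,\beta$ is negative definite.
Hence there is a unique phase for which $\langle\beta,e\rangle=0$ and $\langle\alpha,e\rangle>0$.
We denote the corresponding rotation by $S_e$, so that $e\in NS(S_e)$.
We call $e$ {\it nef} if it is non-negative on all $(-2)$-curves of $S_e$.
In that case $e$ is the fiber class of an elliptic fibration
$$
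p_e\colon S_e\longrightarrow\PP^1,
$$
whether or not $S_e$ is projective \cite[Chapters 2 and 17]{Hu}. The group $G$ permutes the fibers, so it acts on $\PP^1$.

\begin{Lem} \label{Weyl}
For every primitive isotropic $e\in N$, there is an isometry $w$ of $\Lambda$ commuting with $G$ such that $w(e)$ is nef.
\end{Lem}
\begin{proof}
This is a variant of \cite[Lemma 1.7]{OS}.
The twisted action $x\mapsto\chi(g)g_*x$ fixes $e$ and $\alpha$ and permutes the classes of $(-2)$-curves of $S_e$.
Suppose that $\langle e,\delta\rangle<0$ for such a class $\delta$. Then $e$ and $\delta$ span an indefinite lattice, so $S_e$ is projective.
For some $\lambda>0$ the class $e+\lambda\alpha$ is orthogonal to $\delta$, and hence to the whole orbit of $\delta$.
This class has positive square, so the orbit is an ADE configuration.

The longest element $w_0$ of its Weyl group commutes with $G$, and $e-w_0(e)$ is a non-zero effective class.
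Moreover $S_{w_0(e)}=S_e$. Replacing $e$ by $w_0(e)$ therefore lowers its degree with respect to a fixed ample divisor.
The degree stays positive, so the process stops.
\end{proof}

\subsection{Odd Classes}
\begin{Def}
A primitive isotropic class $e\in N$ is odd if $e\notin(1-g)\Lambda$ for all $g\in G\setminus H$.
\end{Def}

\begin{Lem} \label{odd}
Let $e$ be nef. Then $e$ is odd if and only if every $g\in G\setminus H$ acts freely on $\PP^1$. In this case the following hold.
\begin{enumerate}
\item $H$ acts trivially on $\PP^1$, and acts freely by translations on each smooth fiber $C$ of $p_e$.
\item Let $T$ be the minimal resolution of $S/G$, which is an Enriques surface. The torus $C/H\subset T$ represents the non-zero torsion class of $H_2(T,\Z)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Suppose that $g\in G\setminus H$ has a fixed point on $\PP^1$. Being an anti-holomorphic involution, it fixes a circle, so it preserves a smooth fiber $C$.
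It acts on $C$ freely and reverses the orientation. In suitable coordinates on $C\cong\R^2/\Z^2$ it is therefore $(u,v)\mapsto(u+\frac12,-v)$.
Let $A$ be the annulus $0\le u\le\frac12$ and $c$ the circle $u=0$. As chains, $C=(1-g)A$ and $\partial A=-(1+g)c$.
Write $c=\partial D$ in $S$. Then $A+(1+g)D$ is a cycle, and $1-g$ sends it to $C$. So $e$ is not odd.

Suppose now that all of $G\setminus H$ acts freely on $\PP^1$.
The image of $G$ is conjugate to a subgroup of $\mathrm{O}(3)$, whose only free involution is $-1$.
Hence $H$ acts trivially on $\PP^1$. Being symplectic, it acts on the smooth fibers by translations.
These actions are free, because non-trivial elements of $H$ have isolated fixed points. This proves (1).

We obtain a map $T\to\RP^2$ with general fiber $C/H$. This fiber is Poincar\'e dual to the pullback of the generator of $H^2(\RP^2,\Z)=\Z_2$.
The pullback is the Bockstein of the class of the K3 covering of $T$, and it is non-zero since $H^1(T,\Z)=0$. This proves (2).
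The same argument, applied to $S/\langle g\rangle\to\RP^2$, shows that $e$ has non-zero image in $H_2(S/\langle g\rangle,\Z)$ for each $g\in G\setminus H$. So $e$ is odd.
\end{proof}

\begin{Prop} \label{odd exists}
For every $X$ of type K and every Ricci-flat K\"ahler metric on $X$, there is an odd nef class.
\end{Prop}
\begin{proof}
We first construct one example for each $H$. Consider the elliptic curve
$$
v^2+(1-c)uv-bv=u^3-bu^2
$$
over $\R(s)$. By \cite[Table 3]{Ku}, it has the following groups of rational torsion points.
$$
\begin{array}{|c|c|c|c|}\hline
(b,c)&(s,s)&(s+s^2,s)&(s^2-\frac1{16},0)\\ \hline
\text{group}&C_5&C_6&C_2\times C_4\\ \hline
\end{array}
$$
Every $H$ embeds in one of these groups. The degrees of the coefficients show that each curve defines a rational elliptic surface.
Pull it back to the conic $w^2=-q(s)$, where $q$ is a positive definite quadratic polynomial whose roots lie under smooth fibers.
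The result is a real elliptic K3 surface whose base has no real points.

Let $H$ act by translations, and let $\iota$ be complex conjugation followed by fiberwise negation.
Then $\iota$ inverts $H$, and every element of $G\setminus H$ acts freely on the base, hence on the surface.
Lemma \ref{rotate back} and Section \ref{notation} give a threefold $X_0$ of type K with Galois group $G$. Its fiber class is odd by Lemma \ref{odd}.

By Theorem \ref{classification}, $X$ is diffeomorphic to $X_0$.
Passing to universal coverings, we get an isomorphism of the lattices $\Lambda$ which is equivariant for an isomorphism of the groups $\Gamma$.
It preserves the intersection form up to sign, and hence exactly, since the signature is non-zero.
It also respects $\chi$, since $\Gamma\setminus L$ is the set of elements of order $2$.
So $X$ has an odd class, and Lemma \ref{Weyl} makes it nef.
\end{proof}

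\section{Brauer Groups}
In this section homology has integer coefficients. For a Calabi--Yau threefold, the exponential sequence gives
$$
\Br(X)\cong\Tor H^3(X,\Z)\cong\Hom(\Tor H_2(X),\Q/\Z).
$$
We compute $\Tor H_2(X)$ by comparing $X$ with the Enriques surface $T$.

The group $\Gamma$ is the orbifold fundamental group of a sphere with four points of order $2$.
So $B\Gamma$ is obtained by attaching four copies of $BC_2$ to a four-holed sphere, and the Mayer--Vietoris sequence gives
\begin{equation} \label{homology Gamma}
H_1(\Gamma)\cong\Z_2^{\oplus3},\qquad H_2(\Gamma)\cong\Z,\qquad H_3(\Gamma)\cong\Z_2^{\oplus4}.
\end{equation}

\begin{Lem} \label{H3}
The group $H_3(G)$ is generated by the images of $H_3(\Gamma)$ and of $H_3(H')$ for the cyclic subgroups $H'\subset H$.
\end{Lem}
\begin{proof}
Compare the Lyndon--Hochschild--Serre spectral sequences of $L\subset\Gamma$ and $H\subset G$.
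On the terms $E^2_{3,0}$, $E^2_{2,1}$ and $E^2_{1,2}$, the map $\Gamma\to G$ induces the surjections
$$
\Z_2\to\Z_2,\qquad L\otimes\Z_2\to H\otimes\Z_2,\qquad(\wedge^2L)\otimes\Z_2\to(\wedge^2H)\otimes\Z_2.
$$
The orders of the three sources have product $16=|H_3(\Gamma)|$, and $H_3(L)=0$. So these terms survive to $E^\infty$.
It follows that $H_3(G)$ is generated by the images of $H_3(\Gamma)$ and $H_3(H)$.

It remains to treat $H_3(H)$ for $H=C_2\times C_n$ with $n=2,4$.
Dually, we must show that a class in $H^4(H,\Z)$ is zero if it vanishes on all cyclic subgroups.
Let $\xi$ and $\eta$ be the first Chern classes of faithful characters of the two factors. By the K\"unneth formula,
$$
H^4(H,\Z)=\Z_2\,\xi^2\oplus\Z_2\,\xi\eta\oplus\Z_n\,\eta^2.
$$
The two factors detect the coefficients of $\xi^2$ and $\eta^2$.
On the cyclic subgroup generated by $(1,1)$, the class $\xi\eta$ restricts to $n/2$ times a generator of $H^4(C_n,\Z)$, which is non-zero.
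\end{proof}

Let $S^\circ\subset S$ be the complement of the finitely many points with non-trivial stabilizer. It is simply-connected and $H_2(S^\circ)=\Lambda$.
Put $T^\circ:=S^\circ/G$ and $X^\circ:=(S^\circ\times\C)/\Gamma$.
Since $X\setminus X^\circ$ is a submanifold of real codimension $4$, we have $H_2(X^\circ)=H_2(X)$. The projection $X^\circ\to T^\circ$ therefore defines
$$
\varphi\colon H_2(X)\longrightarrow H_2(T^\circ).
$$
The complement $D=T\setminus T^\circ$ is a union of trees of rational curves, so $H^1(D)=0$.
Thus $H_2(T^\circ)\cong H^2(T,D)$ injects into $H^2(T)\cong H_2(T)$. In particular its torsion subgroup has order at most $2$.

\begin{Lem} \label{injective}
The map $\varphi$ is injective on $\Tor H_2(X)$.
\end{Lem}
\begin{proof}
A free and properly discontinuous action of a group $K$ on a simply-connected manifold $Y$ gives a natural exact sequence
$$
H_3(K)\xrightarrow{\ \partial\ }H_0(K,H_2(Y))\longrightarrow H_2(Y/K)\longrightarrow H_2(K).
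$$
We apply this to $\Gamma$ acting on $S^\circ\times\C$ and to $G$ acting on $S^\circ$. In both cases the second term is $H_0(G,\Lambda)$.
By (\ref{homology Gamma}), $\Tor H_2(X)$ lies in $H_0(G,\Lambda)/\partial H_3(\Gamma)$. So it suffices to prove that $\partial H_3(\Gamma)=\partial H_3(G)$.

A cyclic subgroup $H'\subset H$ has a fixed point on $S$ \cite{Ni}, and it acts freely on a small $3$-sphere in $S^\circ$ around this point.
Since $H_2(S^3)=0$, naturality shows that $\partial$ kills the image of $H_3(H')$. Lemma \ref{H3} completes the proof.
\end{proof}

\begin{Thm} \label{Brauer}
We have $H_1(X)\cong\Z_2^{\oplus3}$. The group $\Br(X)$ is $\Z_2$ if $H$ is cyclic, and $0$ otherwise.
\end{Thm}
\begin{proof}
The first assertion is contained in (\ref{homology Gamma}).
Choose an odd nef class $e$ and a smooth fiber $C$ of $p_e$.
By Lemma \ref{odd}, the class $[C/H]$ generates $\Tor H_2(T^\circ)\cong\Z_2$.
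By Lemma \ref{injective}, we only have to decide whether it is the image of a torsion class.

\underline{Case $H$ cyclic.}
Choose a primitive $a\in L$ such that $t_a$ generates $H$, and consider the $3$-torus $F=(C\times\R a)/\langle a\rangle$ in $X^\circ$.
The projection $F\to C/H$ is surjective on $H_1$, and hence on $H_2=\wedge^2H_1$.
The space $H^2(X,\R)$ is spanned by $[dx\wedge dy]$ and $H^2(S,\R)^G$, and the latter is orthogonal to $e$.
So $H^2(X,\R)$ restricts to zero on $F$, and the image of $H_2(F)$ in $H_2(X)$ is torsion.
We conclude that $\Tor H_2(X)\cong\Z_2$. Moreover,
\begin{equation} \label{degree}
H_2(F)\longrightarrow\Tor H_2(X)\cong\Z_2\ \text{ is the degree over $C/H$ modulo $2$.}
\end{equation}

\underline{Case $H$ not cyclic.}
There is a homomorphism $G\to H/2H\cong\Z_2^{\oplus2}$ which kills $\iota$ and is the quotient map on $H$.
Its composite with $\pi_1(C/H)\to G$ is surjective. So $[C/H]$ has non-zero image in $H_2(H/2H)=\wedge^2(H/2H)$, and hence in $H_2(G)$.
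A torsion class of $H_2(X)$ has zero image in $H_2(\Gamma)\cong\Z$, and hence in $H_2(G)$. Thus $\Tor H_2(X)=0$.
\end{proof}

\begin{Rem} \label{discrepancy}
In \cite[Section 3.3]{HK2} it is shown that $\Tor H_0(G,\Lambda)\cong\Z_2^{\oplus n}$, with $n=2,3,4$ according as $|H/2H|=1,2,4$.
Each of the four multiple fibers of $X\to E/G$ then imposes one relation, and these relations are taken there to coincide.
However, the four fibers correspond to $|H/2H|$ different conjugacy classes of Enriques involutions.
One independent relation for each class gives $n-|H/2H|=1,1,0$, in agreement with Theorem \ref{Brauer}.
With the corrected values, the Hodge numbers and the derived invariant $|H_1|\cdot|\Br|$ of \cite{Ad} separate all the families except $D_{10}$ and $D_{12}$.
For this pair, the argument of \cite{HK2} that $G$ is a derived invariant no longer applies.
\end{Rem}

\section{Special Lagrangian Fibrations}
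Let $\Omega$ be a holomorphic volume form. A $3$-dimensional submanifold is special Lagrangian if $\kappa_X$ and $\im(e^{i\theta}\Omega)$ vanish on it for some constant $\theta$.
We denote Hausdorff measure by $\mathcal{H}^k$.

\begin{Def} \label{fibration}
A special Lagrangian fibration is a continuous surjection $f\colon X\to B$ onto a Hausdorff space with the following properties.
\begin{enumerate}
\item Over an open subset $B_0\subset B$ which is a smooth $3$-manifold, $f$ is a smooth fiber bundle whose fibers are special Lagrangian tori.
\item $\mathcal{H}^5(X\setminus f^{-1}(B_0))=0$, and $\mathcal{H}^4(f^{-1}(b))=0$ for all $b\in B$.
\end{enumerate}
\end{Def}
Condition (2) holds in the usual situation, where all fibers have dimension $3$ and the singular ones sweep out a set of codimension $2$.

\subsection{Construction}
Let $e\in N$ be nef and let $a\in L$ be primitive. We rescale the coordinate $z$ so that $a=1$, and write $L=\Z+\Z\tau$ with $\im\tau>0$.
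The group $\Gamma$ acts on $\PP^1\times\R$ by
$$
\lambda(s,y)=(t_\lambda s,y+\im\lambda),\qquad\iota(s,y)=(\iota s,-y).
$$
The map $p_e\times\im\colon S\times\C\to\PP^1\times\R$ is equivariant, so it induces
$$
f_{e,a}\colon X\longrightarrow B_{e,a}:=(\PP^1\times\R)/\Gamma.
$$
The forms $\kappa_X$ and $\im((\alpha+i\beta)\wedge dz)=\alpha\wedge dy+\beta\wedge dx$ vanish on its fibers.
The action on $\PP^1\times\R$ preserves the orientation, so its branch locus has codimension at least $2$. Hence $f_{e,a}$ is a special Lagrangian fibration.

\begin{Prop} \label{base}
Let $k\in\{0,1,2\}$ be the number of $j\in\{0,1\}$ for which every element of the coset $\langle t_a\rangle t_\tau^j\iota$ acts freely on $\PP^1$.
Then $B_{e,a}$ is $S^3$, $\RP^3$ or $\RP^3\#\RP^3$ according as $k=0,1$ or $2$.
If $e$ is odd, then $k=2$.
\end{Prop}
\begin{proof}
The quotient $\Sigma=\PP^1/\langle t_a\rangle$ is a sphere.
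The base is $\Sigma\times[0,\frac12\im\tau]$, with its two ends divided by the anti-holomorphic involutions induced by $\iota$ and $t_\tau\iota$.
Such an involution is free on $\Sigma$ exactly when its whole coset acts freely on $\PP^1$.
Cut the base along the middle sphere. Each half is a punctured $\RP^3$ if the involution at its end is free, and a ball if it is a reflection.
The last assertion follows from Lemma \ref{odd}.
\end{proof}

\begin{Ex} \label{three bases}
Consider the rational elliptic surface $v^2=(u-q_1)(u-q_2)(u-q_3)$, where the $q_i$ are general real binary quadratic forms such that $q_2-q_1$ and $q_3-q_2$ are positive definite.
Pull it back to a conic without real points, as in Proposition \ref{odd exists}.
Let $c$ be complex conjugation, $\theta$ the covering involution, and $t$ the translation by the section $(q_3,0)$.
Put $h=[-1]\circ\theta$ and $\iota=t\circ\theta\circ c$. These are commuting involutions, and $h$ is symplectic.

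The involution $h\iota$ is free on the base. The involution $\iota$ fixes a circle in the base, and acts on each fiber $\C/(\Z+i\lambda\Z)$ over it as $\zeta\mapsto\bar\zeta+\frac12$.
So both are free on the K3 surface, and we obtain threefolds of type K with $G=C_2\times C_2$.
The base is $\RP^3$ if $t_a=1$ and $t_\tau=h$. It is $S^3$ if $t_a=h$.
\end{Ex}

\subsection{Classification}
\begin{Thm} \label{all fibrations}
Let $f\colon X\to B$ be a special Lagrangian fibration. There are a nef class $e$ and a primitive $a\in L$ such that every fiber of $f$ over $B_0$ is a fiber of $f_{e,a}$.
Moreover $f=\psi\circ f_{e,a}$ for a continuous map $\psi\colon B_{e,a}\to B$.
\end{Thm}
\begin{proof}
Let $\tilde f\colon S\times E\to B$ be the composite map, and put $Z=\tilde f^{-1}(B\setminus B_0)$.
We call a connected component of a fiber of $\tilde f$ over $B_0$ a {\it leaf}.
A closed set with $\mathcal{H}^5=0$ does not disconnect a $6$-manifold. So the leaves form a connected smooth family $\mathcal{L}$ of tori, and their union is dense.
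We choose the phase of $\Omega$ so that $\im\Omega$ vanishes on them.

The rank $\rho$ of $H^1(E,\R)\to H^1(F,\R)$ is the same for all leaves $F$.
Since $F$ is minimal, $dx|_F$ and $dy|_F$ are harmonic. A linear combination of them therefore vanishes as soon as its class does.
As $S$ contains no isotropic $3$-manifold, we have $\rho\ge1$.

\underline{Case $\rho=1$.}
Let $a\in L$ be a primitive vector in the direction of the image of $H_1(F)$, and normalize $a=1$. Then $dy|_F=0$.
So $\partial_x$ is symplectically orthogonal to $F$, and thus tangent to it.
It follows that $F=C\times S^1$, where the torus $C\subset S$ is a complex curve for a hyperK\"ahler rotation of $S$.
Hence $C$ is a fiber of an elliptic fibration, and its class $e$ is primitive and isotropic.

By connectedness, $a$, $e$ and the rotation do not depend on the leaf.
Since $G$ permutes the leaves, $g_*e=\pm e$, and pairing with $\alpha$ shows that the sign is $\chi(g)$.
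So $e\in N$ is nef, and the fibers of $f$ over $B_0$ are fibers of $f_{e,a}$.
Finally, $f_{e,a}$ is an open map and $f$ is constant on a dense set of its fibers. By continuity $f$ is constant on all of them, which gives $\psi$.

\underline{Case $\rho=2$.} We derive a contradiction in three steps.

{\it Step 1: translating the leaves.}
By McLean's theorem \cite{Mc}, the embedded special Lagrangian tori in $S\times E$ form a $3$-manifold, and $\mathcal{L}$ is open in it.
Let $\mathcal{M}$ be the connected open set of all $E$-translates of leaves, and let $\mathcal{U}\to\mathcal{M}$ be the universal family.
The evaluation map $\mathcal{U}\to S\times E$ is a local diffeomorphism, since it is one over $\mathcal{L}$ and is $E$-equivariant.

A boundary point of $\mathcal{L}$ in $\mathcal{M}$ is a torus which lies in one fiber of $\tilde f$ and is not a leaf. So it lies in $Z$.
The part of $\mathcal{U}$ over this boundary thus has $\mathcal{H}^5=0$ and does not disconnect $\mathcal{U}$. Hence $\mathcal{L}$ is dense in $\mathcal{M}$.
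In particular each member of $\mathcal{M}$ lies in one fiber of $\tilde f$.
The evaluation map is injective on a dense open set, so it is an open embedding. Its image has the form $U\times E$.
Since $(S\setminus U)\times E\subset Z$, we have $\mathcal{H}^3(S\setminus U)=0$.

{\it Step 2: a limit cycle.}
Suppose that $U=S$. Then $S\times E\to\mathcal{M}$ is a bundle with Lagrangian fibers, so the tangent bundle of $S\times E$ is pulled back from a $3$-manifold. This contradicts $p_1(S\times E)\neq0$.
Hence there are leaves $F_i$ containing points which converge to a point outside $U\times E$.

After passing to a subsequence, the $F_i$ have a Hausdorff limit $K$.
It is disjoint from $U\times E$, because otherwise the $F_i$ would converge in $\mathcal{M}$.
By Step 1, each translate $K+v$ lies in one fiber of $\tilde f$.
The $F_i$ are homologous and calibrated, so we may also assume that they converge as currents to a calibrated integral cycle supported in $K$.
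By Almgren's theorem \cite{Al}, this cycle is given by integration, with multiplicities, over a smooth and possibly non-compact special Lagrangian submanifold $R\subset K$.

{\it Step 3: the shape of the limit.}
Since $\mathcal{H}^3(S\setminus U)=0$, the projection $R\to S$ has rank at most $2$. So each tangent space of $R$ contains a line $\ell$ tangent to $E$.
Being Lagrangian, it is contained in $TS\oplus\ell$, and hence is the sum of $\ell$ and a $2$-plane in $TS$.
Thus $R$ is locally a product $\Sigma\times c$ of a surface in $S$ and a curve in $E$. As the phase is constant, $c$ is a straight segment.

Suppose that $R$ contains two such pieces $\Sigma_1\times c_1$ and $\Sigma_2\times c_2$ with $c_1,c_2$ not parallel.
For small $v$ parallel to $c_1$, the set $K+v$ meets $K$, so it lies in the same fiber of $\tilde f$ as $K$.
This fiber then contains the product of $\Sigma_2$ and a parallelogram, contrary to Definition \ref{fibration}(2).

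So all the segments are parallel, and after rotating $z$ we have $dy|_R=0$.
On a leaf $F$, the Hodge star of $(\partial_x\ip\kappa_X)|_F=r\,dy|_F$ is a non-zero constant multiple of $(\partial_x\ip\im\Omega)|_F$ \cite{Mc}.
Hence $\|dy|_F\|^2_{L^2}$ is a constant multiple of the integral over $F$ of the closed form $dy\wedge(\partial_x\ip\im\Omega)$.
This integral can be computed on the limit cycle, where it is zero. So $dy|_F=0$, contradicting $\rho=2$.
\end{proof}

Together with Propositions \ref{odd exists} and \ref{base}, this proves Theorem \ref{main2}.

\subsection{Sections}
\begin{Prop} \label{section}
If a special Lagrangian fibration $f\colon X\to B$ has a continuous section, then $H$ is cyclic and $B\cong\RP^3\#\RP^3$.
\end{Prop}
\begin{proof}
Write $f=\psi\circ f_{e,a}$, and let $\sigma$ be the section.
The map $f_{e,a}\circ\sigma$ is a right inverse of $\psi$. Its image is compact and dense, so $\psi$ is a homeomorphism. We may thus assume that $f=f_{e,a}$.

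Let $\Gamma_q$ be the stabilizer of a point $q\in\PP^1\times\R$, and let $D$ be a small invariant ball around $q$.
The quotient $D/\Gamma_q$ is a cone, so over it $\sigma$ lifts to $S\times\C$. This gives a continuous section of $D\to D/\Gamma_q$.
Away from a branch locus of codimension at least $2$, the latter map is a connected covering, so it has degree one.
Thus every element of $\Gamma$ with a fixed point on $\PP^1\times\R$ acts trivially.
In particular, every element of $G\setminus H$ acts freely on $\PP^1$.
So $e$ is odd, $B\cong\RP^3\#\RP^3$ and $\pi_1(B)=\Gamma/\langle a\rangle$.

Now $\sigma$ lifts to a section of $S\times\C\to\PP^1\times\R$, equivariant for a splitting of $\Gamma\to\Gamma/\langle a\rangle$.
Let $b\in\tau+\Z a$ be the image of the class of $\tau$ under this splitting.
The image of $\PP^1\times\{0\}$ defines a class $\delta\in\Lambda$ which is fixed by $t_b$ and satisfies $\langle\delta,e\rangle=1$.

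Since $H^1(S,\Z)=0$ and $H^3(\langle t_b\rangle,\Z)=0$, the class $\delta$ lifts to $\langle t_b\rangle$-equivariant cohomology.
As $\langle t_b\rangle$ acts freely on a smooth fiber $C$, the restriction of $\delta$ to $C$ descends to $C/\langle t_b\rangle$.
So the order of $t_b$ divides $\langle\delta,e\rangle=1$. Since $a,b$ is a basis of $L$, we conclude that $H=\langle t_a\rangle$.
\end{proof}

\section{Dual Fibrations}
\subsection{Affine Structures}
Let $f\colon X\to B$ be a special Lagrangian fibration with oriented smooth fibers $F$. Normalize $\Omega$ by $\int_F\Omega=1$.
A tangent vector $\xi$ of $B_0$ lifts to a vector field along $F$. Following McLean \cite{Mc} and Hitchin \cite{Hi}, we define $\mathcal{A}(\xi)\in H^1(F,\R)$ and $\mathcal{C}(\xi)\in H^1(F,\R)^*=H_1(F,\R)$ by
$$
\mathcal{A}(\xi)=-[\xi\ip\kappa_X],\qquad\langle\mathcal{C}(\xi),\gamma\rangle=\int_F\gamma\wedge(\xi\ip\im\Omega).
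$$
The preimages of the integral lattices under $\mathcal{A}$ and $\mathcal{C}$ are the symplectic and the complex integral affine structures of $B_0$.

\begin{Def}[cf.\ \cite{Hi,Gr}] \label{dual}
An SYZ dual of $f$ is a special Lagrangian fibration $f^\vee\colon X^\vee\to B$ of a Ricci-flat Calabi--Yau threefold, smooth over $B_0$ and with a continuous section, together with an isomorphism of local systems $\Phi\colon H^1(F^\vee,\Z)\to H_1(F,\Z)$ on $B_0$ such that
$$
\Phi\circ\mathcal{A}^\vee=\mathcal{C},\qquad\Phi^t\circ\mathcal{A}=\mathcal{C}^\vee.
$$
Here $\Phi^t\colon H^1(F,\Z)\to H_1(F^\vee,\Z)$ is the transpose.
\end{Def}

The section and $\Phi$ identify $X^\vee|_{B_0}$ with the space of pairs consisting of a smooth fiber of $f$ and a flat $\mathrm{U}(1)$-connection on it, as proposed in \cite{SYZ}.
The two equations say that the K\"ahler form of each threefold gives the periods of $\im\Omega$ on the other.

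\subsection{Construction of the Dual}
\begin{Thm} \label{duality}
Let $e$ be an odd nef class, let $a\in L$ be primitive, and let $n$ be the order of $t_a$.
After the metric of $X$ is multiplied by any sufficiently large constant, $f_{e,a}$ has an SYZ dual $X^\vee$.
It is of type K, its symplectic subgroup is $C_n$, and its section is special Lagrangian.
\end{Thm}
\begin{proof}
We keep the normalization $a=1$, $L=\Z+\Z\tau$, and put $c=\langle\alpha,e\rangle$. Then $\Omega=c^{-1}(\alpha+i\beta)\wedge dz$.

{\it Step 1: the dual lattice.}
For a smooth fiber $C$ of $p_e$, put $\Pi=H_1(C,\Z)$ and $V=\Pi\otimes\R$.
By Lemma \ref{odd}, $t_a$ acts on $C$ as the translation by a point $t\in V/\Pi$ of order $n$.
The corresponding fibers of $f_{e,a}$ are $F=(C\times\R)/\langle a\rangle$, so
$$
H_1(F,\Z)=\{(m,j)\in V\oplus\Z\mid m\equiv jt\bmod\Pi\}.
$$
Put $\Pi'=\Pi+\Z t$ and $C'=V/\Pi'$. Define $P\colon V^*\to V$ by
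$$
\zeta(P\zeta')=\int_{C'}\zeta\wedge\zeta'.
$$
By Poincar\'e duality, $P$ maps $\Pi'^*$ isomorphically onto $\Pi'$.
There is thus a unique point $t'\in V/\Pi'$ such that
$$
\zeta'(t')\equiv-j/n\bmod\Z\quad\text{whenever }\zeta'\in\Pi'^*\text{ and }P\zeta'\equiv jt\bmod\Pi.
$$
It has order $n$. Let $F^\vee$ be the quotient of $C'\times\R$ by the translation $(t',1)$. Then
$$
H^1(F^\vee,\Z)=\{(\zeta',k')\in\Pi'^*\oplus\R\mid\zeta'(t')+k'\in\Z\}.
$$
By the definition of $t'$, the formula $\Phi(\zeta',k')=(P\zeta',nk')$ gives an isomorphism $H^1(F^\vee,\Z)\to H_1(F,\Z)$.
All these data are canonical, so they are compatible with parallel transport of $C$.

The involution $\iota$ induces orientation-reversing maps $\iota_*$ between the spaces $V$ at antipodal points, and $\iota_*t=-t$.
It acts on $H_1(F,\Z)$ by $(m,j)\mapsto(\iota_*m,-j)$.
Put $\iota'_*=-\iota_*$. Since $P$ changes sign with the orientation, $\Phi$ intertwines the map induced by $(\iota'_*,-1)$ on $V^*\oplus\R$ with $(\iota_*,-1)$.
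The former therefore preserves the lattices $H^1(F^\vee,\Z)$, which means that
\begin{equation} \label{inverts}
\iota'_*t'=-t'.
\end{equation}

{\it Step 2: the dual K3 surface.}
Let $J\to\PP^1$ be the Jacobian fibration of $p_e$.
As $p_e$ has no multiple fibers, $S_e$ is obtained from $J$ by regluing with fiberwise translations \cite[Chapter V]{BHPV}, and these preserve holomorphic $2$-forms.
So $J$ is a K3 surface, with a $2$-form that we again denote by $\beta+i\kappa$.

The points $t$ form a torsion section of $J$. Let $J'$ be the minimal resolution of $J/\langle t\rangle$.
It is an elliptic K3 surface with a section, and its smooth fibers are the curves $C'$.
The form $\beta+i\kappa$ descends to $J'$. The points $t'$ form a section of order $n$, and we let $H'\cong C_n$ be the group of translations it generates.

By functoriality, $\iota$ induces an anti-holomorphic involution of $J'$ which preserves the zero section and acts by $(\beta,\kappa)\mapsto(-\beta,\kappa)$.
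Let $\iota'$ be its composite with fiberwise negation. Then $\iota'$ acts on $V$ as $\iota'_*$, and on the forms by $(\beta,\kappa)\mapsto(\beta,-\kappa)$.
By (\ref{inverts}) it inverts $H'$. Put $G'=H'\rtimes\langle\iota'\rangle$.
The elements of $G'\setminus H'$ cover the antipodal map, so they act freely.
Now set
\begin{equation} \label{dual forms}
c'=n/c,\qquad\beta'=c'\kappa,\qquad\kappa'=-c'\beta.
\end{equation}
Then $\beta'+i\kappa'=-ic'(\beta+i\kappa)$ is holomorphic on $J'$, with $\iota'^*\beta'=-\beta'$ and $\iota'^*\kappa'=\kappa'$.

Let $e'$ be the fiber class of $J'$. Fix a K\"ahler class $\alpha_0$ with $\langle\alpha_0,e'\rangle=1$ which is invariant under $H'$ and anti-invariant under $\iota'$.
For $\mu\ge0$ the class $\alpha'=c'\alpha_0+\mu e'$ is K\"ahler, has the same symmetry, and has degree $c'$ on the fibers. Moreover
$$
\alpha'^2=c'^2\alpha_0^2+2c'\mu,\qquad\int_{J'}\beta'^2=\frac{c'^2}{n}\int_S\kappa^2.
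$$
These agree for some $\mu\ge0$ as soon as $\int_S\kappa^2\ge n\alpha_0^2$.
Rescaling the metric of $X$ does not change $J'$ or $\alpha_0$, so this holds for all large rescalings.
Lemma \ref{rotate back} gives a K3 surface $S'$ with a holomorphic $G'$-action, Ricci-flat K\"ahler form $\kappa'$ and holomorphic $2$-form $\alpha'+i\beta'$. By construction $S'_{e'}=J'$.

{\it Step 3: the dual threefold.}
On a second copy of $\C$, with coordinate $z'=x'+iy'$, take
$$
L'=\Z+\Z\tau',\qquad\tau'=i\,nr\im\tau,\qquad r'=\frac1{n^2r}.
$$
Define $L'\to H'$ by $1\mapsto t'$ and $\tau'\mapsto0$.
We obtain a threefold $X^\vee$ of type K, with Ricci-flat K\"ahler form $\kappa'+r'dx'\wedge dy'$ and fibration $f^\vee=f_{e',1}$.
The map $(s,y)\mapsto(s,nry)$ identifies the base of $f_{e,a}$ with that of $f^\vee$, and the smooth fibers of $f^\vee$ are the tori $F^\vee$.
The lattices $L$ and $L'$ act on the fibers by translations, so Step 1 shows that $\Phi$ descends to $B_0$.
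The product of the zero section of $J'$ with the line $x'=0$ is special Lagrangian and is preserved by $\tau'$ and $\iota'$. It descends to a section of $f^\vee$.

{\it Step 4: the affine structures.}
Let $\xi=w+\eta\,\partial_y=w+nr\eta\,\partial_{y'}$, where $w$ is tangent to $\PP^1$.
Denote by $\beta_w,\kappa_w\in V^*$ the classes of the restrictions of $w\ip\beta$ and $w\ip\kappa$ to $C$.
From $\kappa_X=\kappa+r\,dx\wedge dy$ and $\im\Omega=c^{-1}(\alpha\wedge dy+\beta\wedge dx)$ we get
$$
\mathcal{A}(\xi)=(-\kappa_w,\,r\eta),\qquad\langle\mathcal{C}(\xi),(\zeta,k)\rangle=\frac1c\int_C\zeta\wedge\beta_w+k\eta.
$$
By (\ref{dual forms}), the same formulas for $X^\vee$ read
$$
\mathcal{A}^\vee(\xi)=\Bigl(\frac nc\beta_w,\,\frac\eta n\Bigr),\qquad\langle\mathcal{C}^\vee(\xi),(\zeta',k')\rangle=\int_{C'}\zeta'\wedge\kappa_w+nr\eta k'.
$$
Since $\int_C=n\int_{C'}$, we obtain
\begin{align*}
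\langle\Phi\mathcal{A}^\vee(\xi),(\zeta,k)\rangle&=\frac nc\int_{C'}\zeta\wedge\beta_w+k\eta=\langle\mathcal{C}(\xi),(\zeta,k)\rangle,\\
\langle\mathcal{A}(\xi),\Phi(\zeta',k')\rangle&=-\int_{C'}\kappa_w\wedge\zeta'+nr\eta k'=\langle\mathcal{C}^\vee(\xi),(\zeta',k')\rangle.
\end{align*}
These are the two equations of Definition \ref{dual}.
\end{proof}

\subsection{The Role of the Brauer Group}
\begin{proof}[Proof of Theorem \ref{main3}]
Assume (1). By Theorem \ref{Brauer}, $H$ is cyclic.
Choose an odd nef class $e$ by Proposition \ref{odd exists}, and a primitive $a\in L$ with $H=\langle t_a\rangle$.
Theorem \ref{duality} gives an SYZ dual with $H'\cong H$. It is deformation equivalent to $X$ by Theorem \ref{classification}, so (2) holds.
The base is $\RP^3\#\RP^3$ by Proposition \ref{base}.
Condition (2) implies (3) by definition, and (3) implies (1) by Proposition \ref{section} and Theorem \ref{Brauer}.

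It remains to establish (\ref{sequence}).
The group $H_1(X^\vee,\Z)\cong\Z_2^{\oplus3}$ has as a basis the classes of $1\in L'$, $\tau'$ and $\iota'$. The last two map to a basis of $H_1(B,\Z)$.
So the kernel of $H_1(X^\vee,\Z)\to H_1(B,\Z)$ is $\Z_2$, and $H_1(F^\vee,\Z)$ maps onto it by $(m',j')\mapsto j'\bmod2$.

Now consider the isomorphisms
$$
H_2(F,\Z)\cong H^1(F,\Z)\xrightarrow{\ \Phi^t\ }H_1(F^\vee,\Z).
$$
The $2$-cycle Poincar\'e dual to $(\zeta,k)\in H^1(F,\Z)$ has degree $nk$ over $C/H$.
The second coordinate of $\Phi^t(\zeta,k)$ is $\langle(\zeta,k),\Phi(0,1)\rangle=nk$ as well.
By (\ref{degree}), the displayed isomorphism therefore descends to an isomorphism from $\Tor H_2(X,\Z)=\Hom(\Br(X),\Q/\Z)$ onto the kernel above.
\end{proof}

\end{document}
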